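\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\numberwithin{equation}{section}

\title{The local law in the Erd\H{o}s--Pomerance theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Pomerance proved that the number of prime factors of $\varphi(n)$ is asymptotically Gaussian, and conjectured the same for the multiplicative order of a fixed integer modulo $n$. We prove the local form of both statements. We find the asymptotics of the number of $n\le x$ with $\omega(\varphi(n))=k$, uniformly for $k\asymp(\log\log x)^2$. We do the same for multiplicative orders, given the recently announced zero-free half-plane for Dedekind zeta functions. In particular, $\omega(\varphi(n))$ is equidistributed in residue classes. The proof requires no information on the parity of the number of prime factors of $p-1$.
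\end{abstract}

\section{Introduction}
Let $\omega(n)$ be the number of distinct primes dividing $n$, and let $\varphi$ be Euler's function. Throughout, $p$ and $q$ are primes, $\log_2=\log\log$, and $L=\log_2x$. Erd\H{o}s and Pomerance \cite{EP} proved that
\begin{equation}\label{eq:ep}
\frac{\omega(\varphi(n))-L^2/2}{\sqrt{L^3/3}}\xrightarrow[x\to\infty]{d}N(0,1)
\end{equation}
for $n$ uniform in $[1,x]$; see also Murty and Murty \cite{MM}. Given an integer $a\ge2$ and $n$ coprime to $a$, let $\ell_a(n)$ be the order of $a$ modulo $n$. Erd\H{o}s and Pomerance conjectured that \eqref{eq:ep} holds with $\ell_a$ in place of $\varphi$. Murty and Saidak \cite{MS} deduced this from a quasi-Riemann hypothesis for Dedekind zeta functions. We shall use that hypothesis in the following form.
\begin{itemize}
\item[(Z)] There is $\Theta\in[1/2,1)$ such that, for every prime $q$, the Dedekind zeta function of $\QQ(e^{2\pi i/q},a^{1/q})$ has no zero in $\Re s>\Theta$.
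\end{itemize}
Recent preprints establish (Z). Cureton and Thorner \cite[Thm.~1.1]{CT} obtain $\Theta=31/32$ for all number fields; see also Liu \cite[Cor.~19.2]{Liu}. The central limit theorem for $\omega(\ell_a(n))$ is thus a consequence of existing work.

The local problem asks how often a single value $k$ is attained. For $\omega(n)$ it was solved by Erd\H{o}s \cite{Erdos} in the central range, and by Sath\'e \cite{Sathe} and Selberg \cite{Selberg} for all $k=O(L)$. For $\omega(\varphi(n))$ and $\omega(\ell_a(n))$ we know of no earlier local result, even under the Generalized Riemann Hypothesis. There are two obstacles. These functions are not additive, so their generating functions have no Euler product. Moreover, a local law implies equidistribution modulo $2$, which sieve methods do not provide for $\omega(p-1)$.

\subsection{Results}
In the following theorems, either $f=\varphi$ and $a=1$, or $f=\ell_a$ for a fixed $a\ge2$ for which (Z) holds. The first case is unconditional. It includes Carmichael's function, which has the same prime factors as $\varphi$. We write $\PP$ and $\EE$ for the uniform probability and expectation over $n\le x$ coprime to $a$. Let
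\[\Psi(z):=\int_0^1(e^{zu}-1)\diff u=\frac{e^z-1}{z}-1.\]
The derivative $\Psi'$ increases from $0$ to $\infty$ on the real line.

\begin{thm}\label{thm:main}
Fix $A>1$. Given an integer $k$ with $L^2/A\le k\le AL^2$, define $\rho$ by $\Psi'(\rho)=k/L^2$ and let $\kappa=e^\rho$. As $x\to\infty$, uniformly in $k$,
\[\PP(\omega(f(n))=k)\sim\frac{e^{-\gamma(\kappa-1)}}{\Gamma(\kappa)}\,e^{\rho^2\Psi'(\rho)/2+\rho\beta(\rho)}\,
\frac{(\log L)^{1-\kappa}(\log x)^{\Psi(\rho)-\rho\Psi'(\rho)}}{\sqrt{2\pi\Psi''(\rho)L^3}}.\]
Here $\gamma$ is Euler's constant, and $\beta(\rho)=O_{A,f}(1)$ is the average over primes defined in \eqref{eq:beta}.
\end{thm}

The quantity $\beta(\rho)$ may depend on $x$, and reflects the largest prime factors of $f(p)$. For $f=\varphi$, the Poisson--Dirichlet law for $p-1$ in the preprint \cite{OAI} gives $\beta(\rho)=o(1)$, which makes the formula fully explicit; see \S\ref{sec:beta}. Near the mean, $\beta$ plays no role.

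\begin{thm}\label{thm:central}
Write $k=L^2/2+v\sqrt{L^3/3}$. If $v=o(L^{1/4})$ then
\[\PP(\omega(f(n))=k)\sim\sqrt{\frac{3}{2\pi L^3}}\exp\bigg(-\frac{v^2}{2}+\frac{\sqrt3\,v^3}{8\sqrt L}\bigg).\]
\end{thm}

So the Gaussian local law holds for $v=o(L^{1/6})$ and fails for $|v|\asymp L^{1/6}$. Summing over $k$ recovers \eqref{eq:ep} and its analogue for $\ell_a$. We also obtain equidistribution in residue classes with a rate.

\begin{thm}\label{thm:mod}
Uniformly for $1\le d\le\sqrt L$ and all integers $r$,
\[\PP(\omega(f(n))\equiv r\bmod d)=\frac1d+O(L^{-6}).\]
\end{thm}

\subsection{Remark on the parity problem}
Let $\Omega$ count prime factors with multiplicity. The function $(-1)^{\Omega(\varphi(n))}$ is multiplicative. By Wirsing's theorem \cite{Wirsing}, it has mean zero if and only if the sum of $1/p$ over the primes with $\Omega(p-1)$ odd diverges. Questions of this kind have been attacked successfully only very recently, see for instance \cite{LWW}. We use none of that work. When two prime factors $p,p'$ of $n$ satisfy $q\mid(p-1,p'-1)$, the prime $q$ is counted only once by $\omega(\varphi(n))$. We show that these coincidences force cancellation in $\EE e^{i\theta\omega(\varphi(n))}$, whatever the individual values $\omega(p-1)$ are.

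\subsection*{Structure of paper}
Three propositions are stated in \S\ref{sec:full}, and the theorems are derived from them in \S\ref{sec:thms}. In \S\ref{sec:lemmas} we reduce the propositions to three lemmas on shifted primes, whose proofs occupy \S\ref{sec:lemproofs}. In \S\ref{sec:origin} we interpret the factors in Theorem~\ref{thm:main}.

\section{Full results}\label{sec:full}
Let $S(n)$ be the set of primes dividing $f(n)$, and put $W=W(n)=|S(n)|$. For the finitely many $p\mid a$ we let $S(p)$ be the set of primes dividing $p-1$. We need only the following properties, which are verified in \S\ref{sec:verify}.
\begin{itemize}
\item[(F1)] $S(n)=\bigcup_{p^\nu\|n}S(p^\nu)$ and $S(p)\subseteq S(p^\nu)\subseteq S(p)\cup\{p\}$. Every element of $S(p)$ divides $p-1$.
\item[(F2)] There is $c_0>0$ such that for each fixed $B$, all large $t$, all $q\le t^{c_0}$ and all intervals $I\subseteq[1,2t]$ of length $|I|\ge t(\log t)^{-B}$,
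\[\#\{p\in I:q\mid p-1,\ q\notin S(p)\}\ll_B\frac{|I|}{q^2\log t}.\]
\item[(F3)] For each $q$, the primes $p$ with $q\in S(p)$ have positive lower density among the primes.
\end{itemize}
We assume throughout that $x$ is large. Implied constants, and the positive constants $c$, may depend on $f$ and on the parameters that have been fixed. We compare $W$ with the additive function
\[g(n):=\sum_{p\mid n}g(p),\qquad g(p):=\#\{q\in S(p):q>L\}.\]
Let $\EE_{p\le t}$ be the average over primes up to $t$. For $0\le u\le1$ and $t=\exp(e^{uL})$ define
\begin{equation}\label{eq:beta}
b(u):=\EE_{p\le t}\,g(p)-\log_2t+\log_2L,\qquad\beta(z):=\int_0^1e^{zu}b(u)\diff u.
\end{equation}
For real $\rho$, let $\PP_\rho$ be the probability measure obtained from $\PP$ by weighting $n$ with $e^{\rho g(n)/L}$, and let $\EE_\rho$ be its expectation. We call an event \emph{negligible} if its $\PP$-probability is $O_D(e^{-DL})$ for every $D>0$.

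\begin{proposition}\label{prop:close}
Fix $\varepsilon,B>0$. The event $|W-g|>\varepsilon L$ is negligible. For $|\rho|\le B$ we have $\EE e^{\rho g/L}=e^{O(L)}$, and every event $\mathcal E$ satisfies
\begin{equation}\label{eq:transfer}
\PP_\rho(\mathcal E)\le e^{O(L)}\PP(\mathcal E)^{1/2}.
\end{equation}
\end{proposition}

The second proposition determines the distribution of $g$ at scale $L$.

\begin{proposition}\label{prop:gen}
Fix $B>0$. Uniformly for $|\rho|\le B$, with $\kappa=e^\rho$, we have $\beta(\rho)\ll1$ and
\begin{equation}\label{eq:mgf}
\EE e^{\rho g/L}\sim\frac{e^{-\gamma(\kappa-1)}}{\Gamma(\kappa)}e^{\rho^2\Psi'(\rho)/2+\rho\beta(\rho)}(\log L)^{1-\kappa}(\log x)^{\Psi(\rho)}.
\end{equation}
The function $\chi(\tau):=\EE_\rho e^{i\tau g/L}$ satisfies
\begin{align}
\chi(\tau)&\ll e^{-c\tau^2L}+(\log L)/L&&(|\tau|\le B),\label{eq:chi1}\\
\chi(\tau)&=\exp\big(i\tau L\Psi'(\rho)-\tau^2L\Psi''(\rho)/2\big)+o(1)&&(|\tau|\le B/\sqrt L).\label{eq:chi2}
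\end{align}
\end{proposition}

The third shows that the distribution of $W$ is smooth at all smaller scales. Let $w(v):=1/(1+v^2)$.

\begin{proposition}\label{prop:smooth}
Fix $B>0$ and let $|\rho|\le B$. Then
\begin{equation}\label{eq:high}
\EE_\rho e^{i\theta W}\ll L^{-6}\qquad(L^{-1/2}\le|\theta|\le\pi).
\end{equation}
For all integers $k$ and $j$ with $|j|\le L$,
\begin{equation}\label{eq:lip}
\PP_\rho(W=k+j)-\PP_\rho(W=k)\ll\frac{|j|}{L^2}\,\EE_\rho w\Big(\frac{W-k}{L}\Big)+\frac1{L^2}.
\end{equation}
\end{proposition}

\subsection{Proofs of theorems}\label{sec:thms}
\subsubsection{Verification of (F1)--(F3)}\label{sec:verify}
Property (F1) is elementary in both cases. For $\varphi$, the set in (F2) is empty and (F3) is Dirichlet's theorem.

Let $f=\ell_a$. In (F2) we may assume that $q$ is large in terms of $a$, since for bounded $q$ it suffices to count all primes in $I$. The field $K=\QQ(e^{2\pi i/q},a^{1/q})$ then has degree $q(q-1)$, and its discriminant satisfies $\log|D_K|\ll q^2\log q$. If $q\mid p-1$ and $q\nmid\ell_a(p)$ then $a$ is a $q$th power modulo $p$, so $p$ splits completely in $K$. By (Z) and the explicit formula \cite{LO}, the number of such split primes in $I$ is
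\[\ll\frac{|I|}{q^2\log t}+t^\Theta\log^2t\qquad(q\le t).\]
This gives (F2) with $c_0=(1-\Theta)/3$.

For (F3), take $j$ so large that the real number $a^{1/q^j}$ has degree greater than $2$. It has a non-real conjugate, so it lies in no abelian field. Hence $a$ is not a $q^j$th power in $\QQ(e^{2\pi i/q^j})$. By Chebotarev's theorem, a positive density of primes satisfy $p\equiv1\bmod q^j$ with $a$ not a $q^j$th power modulo $p$. All of them have $q\mid\ell_a(p)$.

\subsubsection{Proof of Theorem~\ref{thm:main}}
The saddle point $\rho$ is bounded in terms of $A$. Write $P(k)=\PP_\rho(W=k)$. By \eqref{eq:chi1} and Esseen's concentration inequality, $g$ lies in any given interval of length $L$ with $\PP_\rho$-probability $\ll\int_{-1}^1|\chi|\ll L^{-1/2}$. Together with Proposition~\ref{prop:close}, this gives
\begin{equation}\label{eq:conc}
\EE_\rho w\Big(\frac{g-k'}{L}\Big)+\EE_\rho w\Big(\frac{W-k'}{L}\Big)\ll L^{-1/2}
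\end{equation}
uniformly in $k'$. Iterating \eqref{eq:lip}, we find that for every integer $j$,
\begin{equation}\label{eq:lip2}
P(k+j)-P(k)\ll|j|L^{-5/2}+L^{-2}.
\end{equation}

Choose a Schwartz function $K_0\ge0$ with integral $1$ whose Fourier transform has compact support. Fix $\varepsilon>0$ and let $K(v)=K_0(v/\varepsilon)/\varepsilon$. Poisson summation gives $\sum_jK(j/L)=L$ for large $x$. Hence \eqref{eq:lip2} yields
\[\frac1L\EE_\rho K\Big(\frac{W-k}{L}\Big)=P(k)+O(\varepsilon L^{-3/2}+L^{-2}),\]
with an implied constant independent of $\varepsilon$. Fix $\varepsilon'\in(0,1)$. When $|W-g|\le\varepsilon'L$ we have
\[K\Big(\frac{W-k}{L}\Big)-K\Big(\frac{g-k}{L}\Big)\ll_\varepsilon\varepsilon'w\Big(\frac{g-k}{L}\Big).\]
By Proposition~\ref{prop:close} and \eqref{eq:conc}, replacing $W$ by $g$ in the previous average therefore costs $O_\varepsilon(\varepsilon'L^{-3/2})$. Since $k/L=L\Psi'(\rho)$, Fourier inversion with \eqref{eq:chi1} and \eqref{eq:chi2} gives
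\[\frac1L\EE_\rho K\Big(\frac{g-k}{L}\Big)=\frac1{2\pi L}\int\widehat K(\tau)\chi(\tau)e^{-i\tau k/L}\diff\tau\sim\frac1{\sqrt{2\pi\Psi''(\rho)L^3}}.\]
Here we substituted $\tau=\sigma/\sqrt L$ and used \eqref{eq:chi1} to discard large $|\sigma|$. Letting $x\to\infty$, then $\varepsilon'\to0$, then $\varepsilon\to0$, we obtain
\[P(k)\sim(2\pi\Psi''(\rho)L^3)^{-1/2}.\]

It remains to remove the weight. If $W=k$ and $|W-g|\le\varepsilon'L$, then $e^{\rho g/L}=e^{\rho k/L+O(\varepsilon')}$. By Proposition~\ref{prop:close}, the other $n$ have probability $O_D(e^{-DL})$ for every $D$ under both measures, while $e^{-\rho k/L}\EE e^{\rho g/L}=e^{O(L)}$. Thus
\[\PP(W=k)\sim P(k)\,e^{-\rho k/L}\,\EE e^{\rho g/L},\]
and \eqref{eq:mgf} completes the proof.

\subsubsection{Proofs of Theorems~\ref{thm:central} and \ref{thm:mod}}
We have $\Psi^{(j)}(0)=1/(j+1)$ for $j\ge1$. If $k/L^2=1/2+\xi$ with $\xi\to0$, then $\rho\ll|\xi|$ and
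\[\Psi(\rho)-\rho\Psi'(\rho)=-\tfrac32\xi^2+\tfrac98\xi^3+O(\xi^4).\]
Take $\xi=v/\sqrt{3L}$ in Theorem~\ref{thm:main}. Since $L\xi^4\to0$ and $\rho\log_2L\to0$, Theorem~\ref{thm:central} follows. Theorem~\ref{thm:mod} follows from \eqref{eq:high} with $\rho=0$ and orthogonality of the additive characters modulo $d$.

\subsubsection{The term $\beta$ for Euler's function}\label{sec:beta}
The main theorem of \cite{OAI} concerns the prime factors $q_1\ge q_2\ge\cdots$ of $p-1$, listed with multiplicity, for $p$ uniform among the primes in $[3,t]$. It states that $(\log q_i/\log(p-1))_i$ converges in finite-dimensional distributions to the Poisson--Dirichlet law with parameter $1$. Consequently the mean number of prime factors exceeding $t^{1/3}$ tends to $\int_{1/3}^1\diff v/v=\log3$. Only $O(t^{2/3})$ primes $p\le t$ have a repeated factor of that size. By the Bombieri--Vinogradov theorem, uniformly for $e^L\le t\le x$,
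\[\EE_{p\le t}\,g(p)=\sum_{L<q\le t^{1/3}}\frac1{q-1}+\log3+o(1)=\log_2t-\log_2L+o(1).\]
For smaller $t$ we have $b(u)\ll\log L$ by Lemma~\ref{lem:primes} below. Hence $\beta(\rho)=o(1)$. This is our only use of \cite{OAI}.

\section{Shifted prime lemmas}\label{sec:lemmas}
We use the standard upper bound
\begin{equation}\label{eq:shiu}
\EE_{p\le t}\,s^{\omega(p-1)}\ll(\log t)^{s-1}\qquad(1\le s\le2,\ t\ge2),
\end{equation}
see \cite[Thm.~1.1]{Pollack}. Taking $s=2$ shows that the primes $p\le x$ with $\omega(p-1)>3L$ have reciprocal sum $O(1)$.

\begin{lem}\label{lem:primes}
Fix $B>0$ and let $z$ be complex with $|z|\le B$. Let $e\le t\le x$ and $u=(\log_2t)/L$. Then $b(u)\ll\log L$, and $b(u)\ll1$ if $t\ge e^L$. Moreover,
\begin{equation}\label{eq:primeavg}
\EE_{p\le t}\,e^{zg(p)/L}=e^{zu}+O((\log L)/L)
\end{equation}
and
\begin{equation}\label{eq:T}
T(z):=\sum_{p\le x}\frac{e^{zg(p)/L}-1}{p}=L\Psi(z)-(e^z-1)\log_2L+z\beta(z)+\frac{z^2}{2}\Psi'(z)+o(1).
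\end{equation}
\end{lem}

The next lemma controls the numbers $N_q(n):=\#\{p\mid n:q\mid p-1\}$.

\begin{lem}\label{lem:exp}
There is an absolute constant $C_0$ with the following property. If $v_q\ge1$ for $q\le x$, and $V=\sum_q(v_q-1)/(q-1)$, then
\[\EE\prod_{q\le x}v_q^{N_q}\ll\exp\big(L+C_0L(e^V-1)\big).\]
\end{lem}

The last lemma is a Kubilius model for primes in a short interval. Put
\[x_0=\exp(\sqrt{\log x}),\qquad Y=L^{10},\qquad\eta=L^{-1/20}.\]

\begin{lem}\label{lem:cell}
Fix $B,B_0>0$. Let $|\rho|\le B$, $\delta=(\log x)^{-B_0}$, $x_0\le t\le x$ and $y=t^{1/L}$. There is a set $\mathcal C$, consisting of all but a proportion $O(\eta)$ of the primes in $(t,(1+\delta)t]$, such that the following hold.
\begin{enumerate}
\item If $p\in\mathcal C$ then $g(p)=\log_2t+O(L^{3/5})$, and $S(p)$ has at most $L^{1/10}$ elements outside $(Y,y]$.
\item Sample $p\in\mathcal C$ with probability proportional to $e^{\rho g(p)/L}$. Then $S(p)\cap(\sqrt L,y]$ is within $O(\eta)$, in total variation, of the random set containing each prime $q\in(\sqrt L,y]$ independently with probability $1/(q-1)$.
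\item For this random $p$ and any given $q$, the event $q\in S(p)$ has probability $\ll1/\min\{q,Y\}$.
\end{enumerate}
\end{lem}

\subsection{Proof of Proposition~\ref{prop:close}}
We have $0\le g\le\sum_qN_q$. Lemma~\ref{lem:exp} with $v_q=e^{2B/L}$ gives $\EE e^{2Bg/L}\le e^{O(L)}$. Also $\EE e^{\rho g/L}\cdot\EE e^{-\rho g/L}\ge1$. These two facts give $\EE e^{\rho g/L}=e^{O(L)}$, and \eqref{eq:transfer} follows by Cauchy--Schwarz.

Let $s(n)=\#\{p:p^2\mid n\}$ and $\cU(n)=\{q>L:N_q(n)\ge2\}$. By (F1),
\[|W-g|\le\pi(L)+s(n)+\sum_{q\in\cU(n)}N_q(n).\]
The first term is $o(L)$. Since $\PP(s(n)\ge j)\ll(\sum_pp^{-2})^j/j!$, the event $s(n)>\varepsilon L/3$ is negligible.

For the last term, fix $R>1$ and let $\cU$ be a set of at most $L$ primes in $(L,x]$. Apply Lemma~\ref{lem:exp} with $v_q=Rq/L$ for $q\in\cU$, and $v_q=1$ otherwise. Then $V\le R|\cU|/L\le R$, so $L(e^V-1)\ll_R|\cU|$. For any $H\ge0$, Markov's inequality gives
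\begin{equation}\label{eq:U}
\PP\Big(\cU\subseteq\cU(n),\ \sum_{q\in\cU}N_q\ge H\Big)\ll e^LR^{-H}\prod_{q\in\cU}\frac{C_RL^2}{q^2},
\end{equation}
where $C_R$ depends only on $R$. Note that $\sum_{q>L}L^2/q^2\ll L/\log L$. Summing \eqref{eq:U} with $H=0$ over $|\cU|=\lfloor L\rfloor$ shows that
\[\PP(|\cU(n)|>L)\ll e^L\frac{(O_R(L/\log L))^{\lfloor L\rfloor}}{\lfloor L\rfloor!},\]
so this event is negligible. Summing \eqref{eq:U} with $H=\varepsilon L/3$ over all $|\cU|\le L$ bounds the remaining probability by
\[e^LR^{-\varepsilon L/3}\exp(O_R(L/\log L)).\]
As $R$ is arbitrary, we are done.

\subsection{Proof of Proposition~\ref{prop:gen}}
The bound on $\beta$ follows from Lemma~\ref{lem:primes}. We follow Wirsing \cite{Wirsing} in passing to a logarithmic average. Let $z=\rho+i\tau$. Put $h(n)=e^{zg(n)/L}$ if $(n,a)=1$ and $n$ has no prime factor exceeding $x$, and $h(n)=0$ otherwise. Let $F=|h|$. Both functions are multiplicative, and their values at $p^\nu$ do not depend on $\nu\ge1$.

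As $g(p)\ll\log p$, we have $F(p)\le p^{1/10}$ and $e^{zg(p)/L}-1\ll p^{1/10}(\log p)/L$. Mertens' theorem then gives
\begin{equation}\label{eq:Z}
Z:=\sum_{m\ge1}\frac{F(m)}m=\prod_{p\le x,\ p\nmid a}\frac{1+(F(p)-1)/p}{1-1/p}\sim\frac{\varphi(a)}a\,e^{\gamma+T(\rho)}\log x.
\end{equation}
By \eqref{eq:primeavg}, $\sum_{p\le t}F(p)\log p\ll t$. The usual upper bound for nonnegative multiplicative functions \cite[Thm.~III.3.5]{Ten} therefore applies. If $F_1$ is multiplicative with $0\le F_1(p^\nu)=F_1(p)\le F(p)$, it gives
\begin{equation}\label{eq:HR}
\sum_{n\le t}F_1(n)\ll\frac t{\log t}\prod_{p\le x}\Big(1+\frac{F_1(p)}{p-1}\Big)\qquad(t\ge2).
\end{equation}
Taking $F_1=F$ and summing by parts,
\begin{equation}\label{eq:edge}
\sum_{n\le x}F(n)\log\frac xn\ll\frac{xZ}{\log x},\qquad\sum_{x^{1-1/L}<m\le x^{1+1/L}}\frac{F(m)}m\ll\frac ZL.
\end{equation}

Writing $\log n=\sum_{p^\nu\|n}\log p^\nu$, we obtain
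\[\log x\sum_{n\le x}h(n)=\sum_{m\le x}h(m)\sum_{p\le x/m}h(p)\log p+O\Big(\frac{xZ}{\log x}\Big).\]
Indeed, the terms with $\nu\ge2$ or $p\mid m$ contribute
\[\ll\sum_p\sum_{\nu\ge2}p^{1/5}\log(p^\nu)\sum_{m\le x/p^\nu}F(m).\]
We bound the inner sum using \eqref{eq:HR} when $p^\nu\le\sqrt x$, and by $xZ/p^\nu$ otherwise.

For $m\le x^{1-1/L}$, \eqref{eq:primeavg} and partial summation show that the sum over $p\le x/m$ equals $(x/m)(e^z+O((\log L)/L))$. Larger $m$ are handled by \eqref{eq:edge}. Let $\PP^*$ be the probability measure giving $m$ the mass $F(m)/(mZ)$. We have shown that
\begin{equation}\label{eq:wirsing}
\sum_{n\le x}h(n)=\frac{xZ}{\log x}\Big(e^z\,\EE^*\big[e^{i\tau g(m)/L}\mathbf 1_{m\le x}\big]+O\Big(\frac{\log L}L\Big)\Big).
\end{equation}

Under $\PP^*$ the exponents of the primes in $m$ are independent. For fixed $s>0$, \eqref{eq:primeavg} gives
\[\log\EE^*m^{-s/\log x}=-\sum_{p\le x}\frac{F(p)}p(1-p^{-s/\log x})+o(1)=-\kappa\int_0^1\frac{1-e^{-sv}}v\diff v+o(1).\]
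The right-hand side corresponds to the generalized Dickman law with parameter $\kappa$. This law is continuous and has density $e^{-\gamma\kappa}v^{\kappa-1}/\Gamma(\kappa)$ on $(0,1]$, see \cite[\S4.2]{ABT}. Passing to subsequences along which $\rho$ converges, we find that
\[\PP^*(m\le x)=\frac{e^{-\gamma\kappa}}{\Gamma(\kappa+1)}+o(1)\]
uniformly in $\rho$. Now \eqref{eq:mgf} follows from \eqref{eq:wirsing} with $\tau=0$, \eqref{eq:Z} and \eqref{eq:T}. We also record that
\begin{equation}\label{eq:size}
\sum_{n\le x}F(n)\asymp xZ/\log x.
\end{equation}

To estimate $\chi$, write $m=m_1m_2$, where $m_1$ collects the prime factors up to $x_1=x^{1/L^2}$. Since $\EE^*\log m_1\ll\log x_1$, we have $\PP^*(m_1>x^{1/L})\ll1/L$. By \eqref{eq:edge}, the events $m\le x$ and $m_2\le x$ therefore differ by a set of probability $O(1/L)$. Hence
\begin{equation}\label{eq:split}
\EE^*\big[e^{i\tau g(m)/L}\mathbf 1_{m\le x}\big]=\EE^*e^{i\tau g(m_1)/L}\cdot\EE^*\big[e^{i\tau g(m_2)/L}\mathbf 1_{m_2\le x}\big]+O(1/L).
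\end{equation}
Let $T_1$ be the part of the sum $T$ with $p\le x_1$. By \eqref{eq:primeavg},
\[T_1(z)=T(z)-2(e^z-1)\log L+o(1).\]
The first factor on the right of \eqref{eq:split} is $\exp(T_1(z)-T_1(\rho)+o(1))$. For $|\tau|\le B$ we have $\Re e^z-e^\rho\ll\tau^2$ and
\[\Re\Psi(z)-\Psi(\rho)=-\int_0^1e^{\rho u}(1-\cos\tau u)\diff u\le-c\tau^2.\]
So \eqref{eq:T} shows that this factor is $O(e^{-c\tau^2L})$. With \eqref{eq:wirsing} and \eqref{eq:size}, this proves \eqref{eq:chi1}.

If $|\tau|\le B/\sqrt L$, then \eqref{eq:T} gives
\[T_1(z)-T_1(\rho)=i\tau L\Psi'(\rho)-\tau^2L\Psi''(\rho)/2+o(1).\]
Also $\EE^*g(m_2)\ll\sum_{x_1<p\le x}F(p)g(p)/p\ll L\log L$. The second factor in \eqref{eq:split} is thus $\PP^*(m\le x)+o(1)$, and \eqref{eq:chi2} follows.

\subsection{Proof of Proposition~\ref{prop:smooth}}
We first condition on enough information to make many prime factors of $n$ independent. We then represent each of them as a fair choice between two samples. Such decompositions are a standard tool in anti-concentration, see \cite{AGKW}. Using an interaction between two variables to defeat arbitrary linear terms is the idea behind decoupling, as in \cite{CTV}.

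Let $Q=L^{11/10}$, and let $\cQ$ be the set of primes in $(Q,2Q]$.

\subsubsection{Reduction to independent primes}
Let $\cP$ be a set of primes up to $x$. Apply \eqref{eq:HR} with $F_1(p)=F(p)/2$ on $\cP$ and $F_1(p)=F(p)$ elsewhere. We have $F(p)\gg1$ unless $p\mid a$ or $\omega(p-1)>3L$, and these exceptions have bounded reciprocal sum. By \eqref{eq:size},
\begin{equation}\label{eq:many}
\EE_\rho2^{-\#\{p\in\cP:\ p\mid n\}}\ll\exp\Big(-c\sum_{p\in\cP}\frac1p\Big).
\end{equation}

Fix $B_0$ large in terms of $B$. The sets $\mathcal C$ of Lemma~\ref{lem:cell} with $t=x_0(1+\delta)^i<x$, $i\ge0$, will be called \emph{cells}. A cell is \emph{free} for $n$ if it contains exactly one prime factor of $n$, counted with multiplicity. Let $J=\lfloor c_1L\rfloor$, where $c_1>0$ is a small constant.

If $n$ has at least $J$ free cells, let $\mathcal C_1,\dots,\mathcal C_J$ be the first $J$ of them, and write $n=mp_1\cdots p_J$ with $p_j\in\mathcal C_j$. The \emph{class} of $n$ consists of the integers obtained by keeping $m$ and letting each $p_j$ range over $\mathcal C_j$. This operation preserves the free cells, so distinct classes are disjoint. We call a class \emph{good} if it is contained in $[1,x]$ and
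\[S(m)\supseteq\{q:q\le\sqrt L\},\qquad|S(m)|\le L^3,\qquad|S(m)\cap\cQ|\le2L.\]
We claim that $n$ lies in a good class with $\PP_\rho$-probability $1-O(L^{-6})$.
\begin{itemize}
\item The $\PP$-probability that some cell contains two prime factors of $n$, counted with multiplicity, is $\ll\sum_{\mathcal C}(\sum_{p\in\mathcal C}1/p)^2\ll\delta L$. The same bound holds for the event $n>x(1+\delta)^{-J}$, which occurs whenever the class leaves $[1,x]$. By \eqref{eq:transfer}, both events may be discarded if $B_0$ is large.
\item The primes up to $x$ that lie in cells have reciprocal sum at least $L/3$. By \eqref{eq:many}, at least $J$ of them divide $n$ with probability $1-O(e^{-cL})$, if $c_1$ is small.
\item Uniformly for $q\le\sqrt L$, the primes $p\le x_0$ with $q\in S(p)$ have reciprocal sum $\gg L/q$. For large $q$ this follows from the Siegel--Walfisz theorem and (F2), applied for $e^L\le t\le x_0$. For bounded $q$ it follows from (F3). By \eqref{eq:many}, the first condition on $S(m)$ fails with probability $\ll\sqrt Le^{-c\sqrt L}$.
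\item Since $\EE e^{g/L}=e^{O(L)}$, Proposition~\ref{prop:close} shows that $W>L^3$ is negligible. Lemma~\ref{lem:exp}, with $v_q=R$ on $\cQ$ and $v_q=1$ elsewhere, gives
\[\PP\Big(\sum_{q\in\cQ}N_q>L\Big)\ll R^{-L}\exp(L+O_R(L/\log L))\]
for every fixed $R>1$. As $s(n)>L$ is negligible, so is $|S(n)\cap\cQ|>2L$. We conclude using \eqref{eq:transfer} and $S(m)\subseteq S(n)$.
\end{itemize}
This proves the claim. It now suffices to prove \eqref{eq:high} and \eqref{eq:lip} conditionally on a good class. For the rest of this section, $\PP$ and $\EE$ refer to that conditional measure and to the auxiliary variables introduced below. The $p_j$ are independent, with the laws described in Lemma~\ref{lem:cell}.

Put $M(p)=S(p)\cap(\sqrt L,Y]$ and $X(p)=\#\{q\in S(p):q>Y\}$, and let
\[W^*:=\Big|S(m)\cup\bigcup_{j\le J}M(p_j)\Big|+\sum_{j\le J}X(p_j).\]
We have $W=W^*$ unless, for some $j$, a prime $q>Y$ in $S(p_j)$ also belongs to $S(m)\cup\bigcup_{i\ne j}S(p_i)$. The latter set is independent of $p_j$ and has $O(L^3)$ elements. By part 3 of Lemma~\ref{lem:cell},
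\[\PP(W\ne W^*)\ll JL^3/Y\ll L^{-6}.\]
We may therefore work with $W^*$.

We use the following construction twice. Let $O(p)$ and $V(p)$ be the intersections of $S(p)$ with two disjoint sets of primes in $(\sqrt L,y]$. Independently for each $j$, let $p_j'$ be a conditionally independent copy of $p_j$ given $O(p_j)$. Choosing between $p_j$ and $p_j'$ with a fair coin reproduces the law of $p_j$, so we may evaluate $W^*$ at the chosen primes.

Let $\nu_j$ be the law of $V$ in the independent model of Lemma~\ref{lem:cell}. In that model $O$ and $V$ are independent. By part 2 of the lemma, the conditional law of $V(p_j)$ given $O(p_j)$ is, on average, within $O(\eta)$ of $\nu_j$. Consequently
\begin{equation}\label{eq:pair}
\mathrm d_{\mathrm{TV}}\big((V(p_j),V(p_j')),\ \nu_j\otimes\nu_j\big)\ll\eta.
\end{equation}

\subsubsection{The range $L^{-1/4}\le|\theta|\le\pi$}
Take $O(p)=M(p)\setminus\cQ$ and $V(p)=S(p)\cap\cQ$. Write $V_j=V(p_j)$ and $V_j'=V(p_j')$. Call $q\in\cQ\setminus S(m)$ \emph{shared} if exactly two indices $j$ satisfy $q\in V_j\cup V_j'$, and both of them have $(V_j,V_j')=(\{q\},\emptyset)$. Let $N$ be the number of shared primes.

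We first show that $N$ is large. Let $a_{jq}=\PP(V_j=\{q\},V_j'=\emptyset)$. In the model this probability is $(1+o(1))/q\ge1/(3Q)$. By \eqref{eq:pair},
\[\sum_{q\in\cQ}\sum_{j\le J}\max\Big\{0,\frac1{3Q}-a_{jq}\Big\}\ll\eta J=o\Big(\frac{|\cQ|J}Q\Big).\]
Thus all but $o(|\cQ|)$ primes $q\in\cQ$ lie outside $S(m)$ and satisfy
\[\sum_{j\le J/2}a_{jq}\ge\frac J{10Q},\qquad\sum_{j>J/2}a_{jq}\ge\frac J{10Q}.\]
By part 3 of Lemma~\ref{lem:cell}, $\sum_j\PP(q\in V_j\cup V_j')\ll J/Q=o(1)$. Each of these $q$ is therefore shared with probability $\gg(J/Q)^2$, and
\[\EE N\gg L^{9/10}/\log L.\]
By part 1 of the lemma, changing one pair $(p_j,p_j')$ changes $N$ by at most $4L^{1/10}$. The bounded differences inequality \cite{McD} gives
\[\PP(N<\tfrac12\EE N)\le\exp\big(-c(\EE N)^2/L^{6/5}\big)\ll\exp(-L^{1/2}).\]

Now condition on all the pairs. Different shared primes involve disjoint pairs of coins. For a shared $q$, let $s,s'\in\{0,1\}$ be its two coins, where $1$ means that the unprimed sample is chosen. These coins enter $W^*$ only through a summand
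\[\max\{s,s'\}+rs+r's',\]
where the integers $r,r'$ are differences of values of $X$. Averaging first over $s'$ and applying Cauchy--Schwarz in $s$, we get
\[\Big|\frac14\sum_{s,s'}e^{i\theta(\max\{s,s'\}+rs+r's')}\Big|^2\le\frac{|1+e^{i\theta(r'+1)}|^2+|1+e^{i\theta r'}|^2}8\le\frac{1+\cos(\theta/2)}2=\cos^2\frac\theta4,\]
regardless of $r$ and $r'$. Hence
\begin{equation}\label{eq:range1}
|\EE e^{i\theta W^*}|\le\EE\big(\cos(\theta/4)\big)^N\ll\exp(-L^{1/3})\qquad(L^{-1/4}\le|\theta|\le\pi).
\end{equation}

\subsubsection{The range $|\theta|\le L^{-1/4}$}
This time take $O(p)=M(p)$ and $V(p)=S(p)\cap(Y,y]$. The coins do not affect the first term of $W^*$. Given the pairs, $W^*$ is therefore a constant plus $\sum_j\epsilon_jd_j/2$, where the $\epsilon_j$ are independent random signs and
\[d_j:=X(p_j)-X(p_j')=|V(p_j)|-|V(p_j')|+O(L^{1/10}).\]
Under $\nu_j\otimes\nu_j$, the difference $|V|-|V'|$ is a sum of independent symmetric variables with values in $\{0,\pm1\}$. Its variance is $\asymp L$, because $L/2\le\log_2t\le L$. It obeys the central limit theorem, and its characteristic function is at most $e^{-c\theta^2L}$ for $|\theta|\le\pi$. By \eqref{eq:pair},
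\begin{equation}\label{eq:dj}
\PP(\sqrt L\le|d_j|\le2\sqrt L)\gg1,\qquad\EE\cos(\theta d_j)\le e^{-c\theta^2L}+o(1)\quad(|\theta|\le L^{-1/4}).
\end{equation}
It follows that
\begin{equation}\label{eq:range2}
|\EE e^{i\theta W^*}|\le\prod_{j\le J}\Big(\frac{1+\EE\cos(\theta d_j)}2\Big)^{1/2}\le e^{-cL}\qquad(L^{-1/2}\le|\theta|\le L^{-1/4}).
\end{equation}
Together with \eqref{eq:range1}, this proves \eqref{eq:high}.

To prove \eqref{eq:lip}, let $\mathcal J=\{j:\sqrt L\le|d_j|\le2\sqrt L\}$. Condition on the pairs and on the signs outside $\mathcal J$. Then
\[W^*=W_0+\sum_{j\in\mathcal J}\epsilon_jd_j/2,\]
where $W_0$ is determined, and the sum has variance $\sigma^2=\sum_{j\in\mathcal J}d_j^2/4\ll L^2$. By \eqref{eq:dj} and Chernoff's bound, $\sigma\asymp L$ outside an event of probability $O(e^{-cL})$, which we discard. For $|\theta|\le L^{-1/2}$ and $j\in\mathcal J$ we have $|\theta d_j/2|\le1$, so
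\[0\le e^{-\theta^2\sigma^2/2}-\prod_{j\in\mathcal J}\cos(\theta d_j/2)\ll\theta^4L^3e^{-\theta^2\sigma^2/2}.\]
The right-hand side has integral $O(L^{-2})$. Fourier inversion, with \eqref{eq:range1} and \eqref{eq:range2} for $|\theta|>L^{-1/2}$, gives
\[\PP(W^*=k)=\EE\,\frac{e^{-(k-W_0)^2/(2\sigma^2)}}{\sqrt{2\pi}\,\sigma}+O(L^{-2})\]
uniformly in $k$. Replacing $k$ by $k+j$ with $|j|\le L$ changes the Gaussian by $O(|j|L^{-2}w((W_0-k)/L))$. Finally, $|W^*-W_0|\le2\sigma$ with conditional probability at least $3/4$, so
\[\EE w\Big(\frac{W_0-k}L\Big)\ll\EE w\Big(\frac{W^*-k}L\Big).\]
This proves \eqref{eq:lip}.

\section{Proofs of shifted prime lemmas}\label{sec:lemproofs}
\subsection{Proof of Lemma~\ref{lem:primes}}
Averaged over $p\le t$, the quantity $\omega(p-1)-\log_2t$ has mean $O(1)$, second moment $(1+o(1))\log_2t$ and fourth moment $O((\log_2t)^2)$ as $t\to\infty$. These standard facts follow from the Bombieri--Vinogradov theorem after discarding the at most $12$ prime factors exceeding $t^{1/12}$; see \cite{Halberstam,GS}.

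Write $\omega(p-1)-g(p)=s_1+s_2+s_3$. Here $s_1$ counts the primes $q\le L$ dividing $p-1$, and $s_2$ counts the primes $q\in(L,t^{c_0}]$ that divide $p-1$ but are not in $S(p)$. Then $0\le s_3\le1/c_0$.

We have $\EE_{p\le t}s_1^4\ll\log^4L$. For $t\ge L^8$ this follows from the Brun--Titchmarsh inequality, and for smaller $t$ it is trivial. If $t\ge e^L$, the Siegel--Walfisz theorem gives $\EE_{p\le t}s_1=\log_2L+O(1)$. By (F2), $\EE_{p\le t}s_2\ll1/L$. The bounds on $b(u)$ follow.

By \eqref{eq:shiu}, the primes with $\omega(p-1)>3L$ contribute $O(1)$ to the fourth moment of $\omega(p-1)$. For the other primes $s_2\le3L$. Hence $\EE_{p\le t}s_2^2\ll1$ and $\EE_{p\le t}s_2^4\ll L^2$. With $\Delta=g(p)-\log_2t$ we conclude that, uniformly in $t$,
\[\EE_{p\le t}\Delta=b(u)-\log_2L,\qquad\EE_{p\le t}\Delta^2=uL+o(L),\qquad\EE_{p\le t}\Delta^4\ll L^2.\]
Moreover, \eqref{eq:shiu} gives $\EE_{p\le t}e^{4B|\Delta|/L}\ll1$. Expand $e^{z\Delta/L}$ to second order. By H\"older's inequality the remainder has mean $O(L^{-3/2})$, so
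\begin{equation}\label{eq:taylor}
\EE_{p\le t}e^{zg(p)/L}=e^{zu}\Big(1+\frac{z(b(u)-\log_2L)}L+\frac{z^2u}{2L}+o\Big(\frac1L\Big)\Big).
\end{equation}
This implies \eqref{eq:primeavg}. It also shows that the left-hand side is $1+O((\log_2t+\log L)/L)$. Partial summation and the prime number theorem therefore give
\[T(z)=\int_e^x\big(\EE_{p\le t}e^{zg(p)/L}-1\big)\frac{\diff t}{t\log t}+o(1).\]
Since $\diff t/(t\log t)=L\diff u$, inserting \eqref{eq:taylor} proves \eqref{eq:T}.

\subsection{Proof of Lemma~\ref{lem:exp}}
Let $v(p)=\prod_{q\mid p-1}v_q$. Then $\prod_qv_q^{N_q(n)}=\prod_{p\mid n}v(p)$, and its mean is
\[\ll\prod_{p\le x}\Big(1+\frac{v(p)}{p-1}\Big)\ll e^L\exp\Big(\sum_{p\le x}\frac{v(p)-1}p\Big).\]
The Brun--Titchmarsh inequality gives $\sum_{p\le x,\ p\equiv1\bmod d}1/p\le C_0L/\varphi(d)$ for all $d$. Hence
\[\sum_{p\le x}\frac{v(p)-1}p\le C_0L\sum_{1<d\le x}\mu^2(d)\prod_{q\mid d}\frac{v_q-1}{q-1}\le C_0L(e^V-1).\]

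\subsection{Proof of Lemma~\ref{lem:cell}}
The interval $I=(t,(1+\delta)t]$ has length at least $t(\log t)^{-2B_0}$, and contains $\asymp|I|/\log t$ primes. For the moment let $p$ be uniform among them. Let $D(p)$ be the set of primes in $(\sqrt L,y]$ dividing $p-1$.

Let $d\le t^{1/6}$ be a product of distinct primes in $(\sqrt L,y]$. We sift the primes $p\equiv1\bmod d$ in $I$ by the classes $1\bmod q$, for $q\in(\sqrt L,y]$ not dividing $d$. The fundamental lemma of the sieve \cite[Lem.~6.3]{IK}, at level $t^{1/6}$, shows that $D(p)$ equals the set of prime factors of $d$ with probability
\[\frac{1+O(e^{-L/6})}{\varphi(d)}\prod_{\substack{\sqrt L<q\le y\\q\nmid d}}\Big(1-\frac1{q-1}\Big),\]
up to a sum of sieve remainders. As $d$ varies, each modulus $r\le t^{1/3}$ occurs at most $2^{\omega(r)}$ times among these remainders. By Cauchy--Schwarz and the Bombieri--Vinogradov theorem, they total $O(1/\log t)$. In the independent model, the logarithm of the product of the selected primes has mean $O(\log y)$. That product therefore exceeds $t^{1/6}$ with probability $O(1/L)$. Thus $D(p)$ is within $O(1/L)$ of the model in total variation.

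Any given $q$ divides $p-1$ with probability $\ll1/q$ if $q\le\sqrt t$, by Brun--Titchmarsh, and with probability $\ll t^{-1/3}$ otherwise, by counting integers. In particular, the mean number of prime factors of $p-1$ outside $(Y,y]$ is $O(\log L)$, since at most two exceed $\sqrt t$.

Let $\mathcal C$ consist of the $p\in I$ such that
\[S(p)\cap(\sqrt L,y]=D(p),\qquad\big||D(p)|-\log_2t\big|\le L^{3/5},\]
and $p-1$ has at most $L^{1/10}$ prime factors outside $(Y,y]$. The first condition fails with probability $O(L^{-1/2})$ by (F2). The second fails with probability $O(L^{-1/5})$ by Chebyshev's inequality in the model. The third fails with probability $O(L^{-1/10}\log L)$ by Markov's inequality. So $\mathcal C$ omits a proportion $O(\eta)$ of the primes, and part 1 holds.

By part 1, the weight $e^{\rho g(p)/L}$ is constant on $\mathcal C$ up to a factor $1+O(L^{-2/5})$. The weighted law on $\mathcal C$ is therefore within $O(\eta)$ of the uniform law on the primes of $I$, and is at most twice that law pointwise. Parts 2 and 3 follow.

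\section{Origin of the factors in Theorem~\ref{thm:main}}\label{sec:origin}
This section is informal and is not used in the proofs. The points $u=(\log_2p)/L$, for $p\mid n$, resemble a Poisson process of intensity $L$ on $[0,1]$. A point at $u$ brings about $uL$ prime factors to $f(n)$. Under the weight $e^{\rho W/L}$ the intensity becomes $Le^{\rho u}$. This accounts for $\Psi$, for the power of $\log x$, and for the variance $\Psi''(\rho)L^3$.

Three corrections remain.
\begin{itemize}
\item A prime $q$ much smaller than $L$ divides many of the numbers $p-1$, but is counted once. Each point thus loses about $\log_2L$ prime factors. There are about $L(\kappa-1)/\rho$ points, and the weight turns the total loss into $(\log L)^{1-\kappa}$.
\item Given the points, the numbers $\omega(p-1)$ fluctuate with total variance about $k$. This contributes $\exp(\rho^2k/(2L^2))=\exp(\rho^2\Psi'(\rho)/2)$.
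\item The condition $n\le x$ involves only the points very close to $u=1$, each of which has weight $\kappa$. It produces $e^{-\gamma(\kappa-1)}/\Gamma(\kappa)$, as it does in the Sath\'e--Selberg theorem.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AGKW} M. Aizenman, F. Germinet, A. Klein and S. Warzel. On Bernoulli decompositions for random variables, concentration bounds, and spectral localization. \emph{Probab. Theory Related Fields} 143 (2009), 219--238.
\bibitem{ABT} R. Arratia, A. D. Barbour and S. Tavar\'e. \emph{Logarithmic Combinatorial Structures: A Probabilistic Approach}. European Mathematical Society, 2003.
\bibitem{CTV} K. Costello, T. Tao and V. Vu. Random symmetric matrices are almost surely nonsingular. \emph{Duke Math. J.} 135 (2006), 395--413.
\bibitem{CT} Cureton and Thorner. Preprint on the quasi-Riemann hypothesis for Dedekind zeta functions, version 2, 2026. Statement as quoted in \S3.1 of Y. Cao, X.-S. Gao, Q.-L. Huang and J. Nie, arXiv:2610.37179.
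\bibitem{Erdos} P. Erd\H{o}s. On the integers having exactly $k$ prime factors. \emph{Ann. of Math.} 49 (1948), 53--66.
\bibitem{EP} P. Erd\H{o}s and C. Pomerance. On the normal number of prime factors of $\varphi(n)$. \emph{Rocky Mountain J. Math.} 15 (1985), 343--352.
\bibitem{GS} A. Granville and K. Soundararajan. Sieving and the Erd\H{o}s--Kac theorem. In \emph{Equidistribution in Number Theory, an Introduction}, 15--27. Springer, 2007.
\bibitem{Halberstam} H. Halberstam. On the distribution of additive number-theoretic functions III. \emph{J. London Math. Soc.} 31 (1956), 14--27.
\bibitem{IK} H. Iwaniec and E. Kowalski. \emph{Analytic Number Theory}. American Mathematical Society, 2004.
\bibitem{LO} J. C. Lagarias and A. M. Odlyzko. Effective versions of the Chebotarev density theorem. In \emph{Algebraic Number Fields}, 409--464. Academic Press, 1977.
\bibitem{Liu} B. Liu. Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis. arXiv:2610.26835, 2026.
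\bibitem{LWW} G. L\"u, Z. Wang and J. Wu. On the Hardy--Littlewood--Chowla conjecture. arXiv:2610.20242, 2026.
\bibitem{McD} C. McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, 148--188. Cambridge University Press, 1989.
\bibitem{MM} M. R. Murty and V. K. Murty. An analogue of the Erd\H{o}s--Kac theorem for Fourier coefficients of modular forms. \emph{Indian J. Pure Appl. Math.} 15 (1984), 1090--1101.
\bibitem{MS} M. R. Murty and F. Saidak. Non-abelian generalizations of the Erd\H{o}s--Kac theorem. \emph{Canad. J. Math.} 56 (2004), 356--372.
\bibitem{OAI} OpenAI. The Poisson--Dirichlet law for prime predecessors. Preprint, 2026, \url{https://github.com/openai/math}.
\bibitem{Pollack} P. Pollack. Nonnegative multiplicative functions on sifted sets, and the square roots of $-1$ modulo shifted primes. \emph{Glasg. Math. J.} 62 (2020), 187--199.
\bibitem{Sathe} L. G. Sath\'e. On a problem of Hardy on the distribution of integers having a given number of prime factors, I--IV. \emph{J. Indian Math. Soc.} 17 (1953) and 18 (1954).
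\bibitem{Selberg} A. Selberg. Note on a paper by L. G. Sathe. \emph{J. Indian Math. Soc.} 18 (1954), 83--87.
\bibitem{Ten} G. Tenenbaum. \emph{Introduction to Analytic and Probabilistic Number Theory}, third edition. American Mathematical Society, 2015.
\bibitem{Wirsing} E. Wirsing. Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen II. \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 411--467.
\end{thebibliography}

\end{document}
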